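# Combinatorics and classification of module categories generated by simple modules over semi-simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex semi-simple Lie algebra and $\mathscr C$ the monoidal category of its finite dimensional modules. We classify, up to equivalence, the simple transitive subquotients of the $\mathscr C$-module categories generated by arbitrary simple $\mathfrak g$-modules. We decide when two of them have the same combinatorics, and we prove the conjecture of Mazorchuk and Zhu that only finitely many combinatorial types occur. For $\mathfrak{sl}_n$ we list all the resulting graphs, without repetitions.

## 1. Introduction and description of the results

### 1.1. Infinite Dynkin diagrams and their $\mathfrak{sl}_3$-analogues

For a simple $\mathfrak g$-module $L$, the summands of the modules $V\otimes L$, with $V\in\mathscr C$, form a $\mathscr C$-module category $\mathrm{add}(\mathscr C\cdot L)$. Mazorchuk and Zhu showed that, for $\mathfrak{sl}_2$, its transitive subquotients are described by four infinite Dynkin diagrams [MZ1]. For $\mathfrak{sl}_3$ they obtained a list of eight graphs [MZ2, Theorem 20].

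For general $\mathfrak g$, their survey [MZ3] treats generic central characters. It conjectures that the number of combinatorial types is always finite (Conjecture 14), and it poses the problem of classifying the simple transitive subquotients up to equivalence (Subsection 5.1).

### 1.2. Generalization to all semi-simple Lie algebras

Our main result, Theorem 15, settles both questions for every semi-simple $\mathfrak g$. Each primitive ideal $J$ of $U(\mathfrak g)$ has an associated fusion category $\mathscr A_J$. The simple transitive subquotients correspond bijectively to the indecomposable module categories over the $\mathscr A_J$, with one $J$ for each two-sided cell. Their combinatorics is given by an explicit formula in terms of a finite datum, and it determines that datum.

For $\mathfrak{sl}_n$, Theorem 16 gives the answer in closed form. The graphs are indexed by a divisor $d$ of $n$ and a multiset of partitions of total size $n/d$. For $n=2,\dots,8$ their numbers are
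$$4,\ 7,\ 18,\ 28,\ 68,\ 112,\ 241.$$
In particular, two of the eight graphs in [MZ2] are isomorphic, see Subsection 7.4. Outside type $A$ we describe the list through the $\mathscr A_J$ and give no closed formula for its length.

### 1.3. Content of the paper

As in [MZ2, Section 7], module categories are encoded by algebras, following [Os]. The categories $\mathscr A_J$ come from [Lo, BFO, LO]. Our reduction to them is modeled on the classification of simple transitive $2$-representations of Soergel bimodules in [MMMTZ], whose relevance for simple $\mathfrak g$-modules is explained in [MMM]. The formula for the combinatorics is a form of coherent continuation [Vo], and the finiteness argument adapts one from [Os].

The hardest step is to realize every candidate by a simple module. We define such modules by a generic difference equation. The idea that a generic operator defines a simple module goes back to Stafford [St] and Bernstein and Lunts [BL].

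### 1.4. Structure of the paper

Section 2 contains preliminaries. Section 3 classifies the candidates and Section 4 determines their combinatorics. Sections 5 and 6 construct simple modules. The main results are stated and proved in Section 7.

## 2. The Lie algebra $\mathfrak g$

### 2.1. Setup

Put $U=U(\mathfrak g)$. Let $\mathfrak h$, $\mathbf R\supset\mathbf R_+$, $W$, $\Lambda$ and $\Theta$ be a Cartan subalgebra, the roots and positive roots, the Weyl group, the weight lattice and the root lattice. The group $W$ acts linearly on $\mathfrak h^*$. The Verma module $\Delta(\mu)$ has highest weight $\mu-\rho$ and central character $\chi_\mu$.

A coset $\Xi\in\mathfrak h^*/\Lambda$ has a system $\mathbf R_\Xi\supset\mathbf R_\Xi^+$ of integral roots, with Weyl group $W^\circ$. Its stabilizer is $W_\Xi=W^\circ\rtimes\Omega$, where $\Omega$ preserves $\mathbf R^+_\Xi$. We call $\mu\in\Xi$ *dominant* if it is dominant for $\mathbf R_\Xi^+$. Its stabilizer $W_\mu$ is then a standard parabolic subgroup of $W^\circ$. We fix a regular dominant $\lambda\in\Xi$.

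### 2.2. Projective functors

We use the following facts from [BG]. Projective functors act on modules with a generalized central character, and are determined up to isomorphism by their effect on the classes of Verma modules. On modules killed by $\ker\chi_\lambda$, natural transformations between them are determined by evaluation at $\Delta(\lambda)$.

The split Grothendieck ring of projective endofunctors for $\chi_\lambda$ is $\mathbb Z[W_\Xi]$, where $v$ acts by $[\Delta(u\lambda)]\mapsto[\Delta(uv^{-1}\lambda)]$. By the Kazhdan–Lusztig theorem (see [So] for non-integral weights), the indecomposable ones are the $\theta_\omega\theta_w$, for $\omega\in\Omega$ and $w\in W^\circ$. Their classes are $\omega C_w$, where $C_w=\sum_yP_{y,w}(1)y$. Cells of $W_\Xi$ are taken with respect to this basis.

For $\mu\in\Xi$, let $T_\mu$ be the virtual projective functor $[\Delta(u\lambda)]\mapsto[\Delta(u\mu)]$. Then
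$$T_{v\mu}\,v=T_\mu,\qquad [V]\,T_\mu=\sum_\nu\dim V_\nu\;T_{\mu+\nu}.\tag{1}$$
For dominant $\mu$, it is a translation functor with biadjoint $T_\mu^*$, and
$$T_\mu T_\mu^*\cong\mathrm{Id}^{\oplus|W_\mu|},\qquad[T_\mu^*T_\mu]=\sum_{v\in W_\mu}v,\qquad v[T_\mu^*]=[T_\mu^*]\ \ (v\in W_\mu).\tag{2}$$

### 2.3. Harish-Chandra bimodules

A *Harish-Chandra (HC) bimodule* is a $U$-bimodule of finite length whose adjoint action is locally finite. We use the following facts from [Ja].

- Finite length is automatic if the adjoint multiplicities are finite and the center acts on both sides through a finite dimensional quotient.
- An HC bimodule is finitely generated on each side. Its Gelfand–Kirillov dimension is that of $U$ modulo either annihilator.
- If its left and right annihilators $J'$ and $J$ are primitive, then $Q_{J'}\otimes_UY\cong Y\otimes_UQ_J$, where $Q_J=\mathrm{Frac}(U/J)$.

We write $\mathcal L(X,X)$ for the algebra of adjointly finite linear endomorphisms of a module $X$.

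### 2.4. The fusion categories $\mathscr A_J$

For a primitive ideal $J$, let $\mathscr A_J$ be the category of $Q_J$-bimodules $Q_J\otimes_UY$, where $Y$ is an HC bimodule over $U/J$. Equivalently, it is the category of these $Y$ modulo those of smaller Gelfand–Kirillov dimension. It is a fusion category, see [Lo, Theorem 1.3.1, Corollary 1.3.2] and [LO, Subsection 2.1].

Two primitive ideals are *linked* if they are the two annihilators of a simple HC bimodule. By [BG] and the classification of primitive ideals [Ja], linkage classes correspond to pairs consisting of a $W$-orbit of cosets $\Xi$ and a two-sided cell of $W_\Xi$. An ideal $J$ with central character $\chi_\lambda$ corresponds to a left cell $\mathtt L$ of $W_\Xi$, and the simple objects of $\mathscr A_J$ correspond to $\mathtt L\cap\mathtt L^{-1}$. Such an object has adjoint weights in $\Theta$ exactly when its label lies in $W^\circ$.

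## 3. Simple transitive $\mathscr C$-module categories

### 3.1. Basics

For an indecomposable $X\in\mathrm{add}(\mathscr C\cdot L)$, the category $\mathrm{add}(\mathscr C\cdot X)$ has a unique maximal $\mathscr C$-stable ideal. The quotients by these ideals are the *simple transitive subquotients* of $\mathrm{add}(\mathscr C\cdot L)$.

The *combinatorics* of a module category $\mathcal M$ is the $\mathbf{Gr}(\mathscr C)$-module $\mathbf{Gr}(\mathcal M)$ together with its basis of indecomposable objects. We take rational coefficients. A transitive subquotient and its simple quotient have the same combinatorics.

### 3.2. Harish-Chandra algebras

An *HC algebra* is an algebra $B$ with a homomorphism $U\to B$ making it an HC bimodule. Let $\mathcal H_B$ be the category of $U$-$B$-bimodules which are HC over $U$. Its projective objects form the $\mathscr C$-module category $\mathcal M(B)=\mathrm{add}(\mathscr C\cdot B)$.

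**Proposition 1.**

(a) *For a simple HC algebra $A$, the category $\mathcal M(A)$ is simple transitive. Every simple transitive subquotient of $\mathrm{add}(\mathscr C\cdot L)$ has this form.*

(b) *For simple $A$ and $A'$, we have $\mathcal M(A)\simeq\mathcal M(A')$ if and only if there is an invertible HC $A$-$A'$-bimodule.*

*Proof.* We have $\mathrm{Hom}(V\otimes B,V'\otimes B)=\mathrm{Hom}_{\mathfrak g}(V,V'\otimes B^{\rm ad})$, and composition is induced by multiplication. Thus $B$, with its adjoint action, is the internal endomorphism algebra of the object $B$. The $\mathscr C$-stable ideals of $\mathcal M(B)$ correspond to the ideals $\mathfrak a$ of $B$, with quotients $\mathcal M(B/\mathfrak a)$.

The morphism spaces of $\mathrm{add}(\mathscr C\cdot L)$ are finite dimensional [MMM]. So, for $X$ in this category, $\mathcal L(X,X)$ is an HC algebra and $\mathrm{add}(\mathscr C\cdot X)\simeq\mathcal M(\mathcal L(X,X))$. This proves (a).

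An equivalence as in (b) sends $A$ to an object $X$ with $A\cong\mathrm{End}_{A'}(X)$, compatibly with the adjoint actions. The two resulting maps $\mathfrak g\to A$ differ by central elements, so they agree on $[\mathfrak g,\mathfrak g]=\mathfrak g$. Since $A'$ is simple, $X$ is invertible. The converse is clear. $\square$

For a prime HC algebra $B$, let $\mathcal M^\circ(B)$ consist of those $X\in\mathcal M(B)$ with $X\mathfrak a=X$ for every non-zero ideal $\mathfrak a$. It is $\mathscr C$-stable. It is non-zero, since $B$ has a composition factor in $\mathcal H_B$ which is faithful over $B$, and we may take its projective cover.

**Lemma 2.** *A non-zero $X\in\mathcal M(B)$ lies in $\mathcal M^\circ(B)$ if and only if $A=\mathrm{End}_B(X)$ is simple. In that case $\mathcal M^\circ(B)=\mathrm{add}(\mathscr C\cdot X)\simeq\mathcal M(A)$.*

*Proof.* Put $X^*=\mathrm{Hom}_B(X,B)$, so that $XX^*=A$. If $A$ is simple and $\mathfrak a\ne0$, then $X\mathfrak aX^*=A$, whence $X\mathfrak a=X$.

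Conversely, let $X\in\mathcal M^\circ(B)$ and let $\mathfrak b\neq0$ be an ideal of $A$. Then $X=X(X^*\mathfrak bX)=\mathfrak bX$, so $\mathfrak b=A$. Any $X'\in\mathcal M^\circ(B)$ equals $X'(X^*X)$. Hence it is a quotient, and so a summand, of some $V\otimes X$. $\square$

### 3.3. Classification

**Proposition 3.** *Fix one ideal $J$ in each linkage class. The categories $\mathcal M(A)$, for simple $A$, correspond bijectively, up to equivalence, to the indecomposable semi-simple module categories over the $\mathscr A_J$. For a prime $B\supset U/J$ with $\mathrm{Frac}(B)\in\mathscr A_J$, the category $\mathcal M^\circ(B)$ corresponds to the category of $\mathrm{Frac}(B)$-modules in $\mathscr A_J$.*

*Proof.* By [Os] and [CSZ, Theorem 7.1], these module categories correspond to Morita classes of simple algebras in $\mathscr A_J$. The adjointly finite part of such an algebra is a prime HC algebra, whose ring of fractions is the given algebra.

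Let $A$ be simple. A non-zero $Y\in\mathcal H_A$ is finitely generated on the left. Hence it is torsion-free over $A$, and $\mathrm{GKdim}\,Y=\mathrm{GKdim}\,A$. In particular $\mathrm{Hom}_A(Y,A)\neq0$, so the trace ideal of $Y$ is $A$, and
$$\mathcal M(A)\subset\mathrm{add}(\mathscr C\cdot Y).\tag{3}$$

The left annihilators of the simple objects of $\mathcal H_A$ form one linkage class. Indeed, let $Y,Y'$ be simple with annihilators $J,J'$. A composition factor of $\mathrm{Hom}_A(Y,Y')$ of full Gelfand–Kirillov dimension links $J'$ to $J$. Conversely, if $K$ links some $J''$ to $J$, then $K\otimes_UY\neq0$ and its composition factors have annihilator $J''$.

Take the chosen $J$ in this class and a non-zero $Y\in\mathcal H_A$ with $JY=0$. Then $B=\mathrm{End}_A(Y)$ is a prime HC algebra, and $\mathrm{Frac}(B)=Q_J\otimes_UB$ is a simple algebra in $\mathscr A_J$. Another choice $Y'$ gives a Morita equivalent algebra, via $\mathrm{Hom}_A(Y,Y')$. By Proposition 1(b), the Morita class depends only on $\mathcal M(A)$. By (3), $\mathrm{Hom}_A(Y,A)$ is an object of $\mathcal M(B)$ with endomorphism algebra $A$. Thus $\mathcal M^\circ(B)\simeq\mathcal M(A)$.

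*Surjectivity.* Given a prime $B$ as in the statement, take $0\neq X\in\mathcal M^\circ(B)$, $A=\mathrm{End}_B(X)$ and $Y=X^*$. Then $\mathrm{Frac}\,\mathrm{End}_A(Y)=\mathrm{Frac}(B)$.

*Injectivity.* Suppose $\mathrm{Frac}(B)$ and $\mathrm{Frac}(B')$ are Morita equivalent. They are then corners of one simple algebra in $\mathscr A_J$. Let $\hat B$ be its adjointly finite part. For $0\neq X\in\mathcal M^\circ(B)$, the algebra $\mathrm{End}_{\hat B}(X\otimes_B\hat B)$ contains the simple algebra $\mathrm{End}_B(X)$. The quotient is a torsion HC bimodule over the latter, hence zero. By Lemma 2, $\mathcal M^\circ(\hat B)\simeq\mathcal M^\circ(B)$. The same holds for $B'$. $\square$

## 4. Combinatorics

### 4.1. Translation out of the walls

Fix a simple HC algebra $A$ and put $\mathcal M=\mathcal M(A)$. By transitivity, there is a coset $\Xi$ such that $\mathcal M$ is the sum of its parts $\mathcal M_\mu$ with generalized left central character $\chi_\mu$. Here $\mu\in\Xi$ is dominant and taken modulo $\Omega$.

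**Lemma 4.** *The functor $T_\mu^*$ induces a bijection from the indecomposables of $\mathcal M_\mu$ to those indecomposables of $\mathcal M_\lambda$ whose classes are fixed by $W_\mu$.*

*Proof.* Let $X\in\mathcal M_\mu$ be indecomposable, so that it has simple top in $\mathcal H_A$. Suppose $T_\mu^*X$ surjects onto a sum $N=N_1\oplus N_2$ of two simple objects. Then $T_\mu N_i\neq0$. Let $f:X\to T_\mu N$ be the adjoint map.

Applying $T_\mu$ and using (2), we obtain a surjection
$$X^{\oplus|W_\mu|}\xrightarrow{\ f\ }(T_\mu N)^{\oplus|W_\mu|}\longrightarrow T_\mu N.$$
The components of the second map are natural endomorphisms of $T_\mu$, evaluated at a module killed by $\ker\chi_\lambda$. They are therefore scalars. So $f$ is surjective, a contradiction.

Thus $T_\mu^*X$ is indecomposable. The remaining claims follow from (2). $\square$

### 4.2. The datum of a module category

For indecomposables of $\mathcal M_\lambda$, write $b\to b'$ if $b'$ occurs in some $C_wb$. This preorder is $\Omega$-invariant. Choose a terminal equivalence class $\mathtt B$. By transitivity of $\mathcal M$, every indecomposable of $\mathcal M_\lambda$ has an $\Omega$-translate in $\mathtt B$.

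Let $E=\mathbb Q\mathtt B$ and let $W'=W^\circ\rtimes\Omega'$ be its stabilizer. Then $\mathbf{Gr}(\mathcal M_\lambda)=\mathrm{Ind}_{W'}^{W_\Xi}E$. We call $(\Xi,W',\mathtt B)$, including the action of $W'$ on $E$, a *datum* of $\mathcal M$.

An *isomorphism* onto a datum $(\Xi_1,W_1',\mathtt B_1)$ consists of:

- a bijection $\Xi\to\Xi_1$ of the form $\mu\mapsto w\mu+\xi$, where $w\in W$, $wW'w^{-1}=W_1'$, $w\mathbf R_\Xi^+=\mathbf R_{\Xi_1}^+$, and $\xi\in\mathfrak h^*$ is fixed by $W_1'$;
- a bijection $\mathtt B\to\mathtt B_1$ intertwining the actions of $v$ and $wvw^{-1}$, for $v\in W'$.

**Proposition 5.** *The space $\mathbf{Gr}(\mathcal M)$ is the space of coinvariants $(\mathbb Q[\Xi]\otimes E)_{W'}$, with*
$$[V]\cdot[\mu,b]=\sum_\nu\dim V_\nu\;[\mu+\nu,b].$$
*The classes of the indecomposables are the elements $[\mu,b]/|W_\mu|$. Here $(\mu,b)$ runs over the $\Omega'$-orbits of pairs with $\mu$ dominant and $b\in\mathtt B$ fixed by $W_\mu$.*

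*Proof.* By (1), the map $[\mu,b]\mapsto T_\mu b$ is well defined on $(\mathbb Q[\Xi]\otimes\mathbf{Gr}(\mathcal M_\lambda))_{W_\Xi}$ and is $\mathbf{Gr}(\mathscr C)$-linear. This space equals $(\mathbb Q[\Xi]\otimes E)_{W'}$. For dominant $\mu$, the corresponding component is $T_\mu:\mathbf{Gr}(\mathcal M_\lambda)_{W_\mu}\to\mathbf{Gr}(\mathcal M_\mu)$. By (2) it has inverse $T_\mu^*/|W_\mu|$. Lemma 4 identifies the basis. $\square$

### 4.3. Module categories with the same combinatorics

**Proposition 6.** *Two categories $\mathcal M(A)$ and $\mathcal M(A_1)$, with $A$ and $A_1$ simple, have isomorphic combinatorics if and only if their data are isomorphic.*

*Proof.* One direction follows from Proposition 5. For the other, put
$$\mathbf E=\mathbb Q[W]\otimes_{\mathbb Q[W']}(\mathbb Q[\Xi]\otimes E).$$
Give $u\otimes\mu\otimes b$ the *weight* $u\mu$. Let $e^\nu$, for $\nu\in\Lambda$, replace $\mu$ by $\mu+u^{-1}\nu$. Then $\mathbf E$ is a module over $\mathbf W=\Lambda\rtimes W$, and $\mathbf E_W=\mathbf{Gr}(\mathcal M)$.

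Call a set $u\otimes\mu\otimes\mathtt B$ with $u\mathbf R_\Xi^+\subset\mathbf R_+$ a *packet*. The packets partition a basis $\mathbf B$ of $\mathbf E$, on which $\Lambda$ acts freely with finitely many orbits. The group $\mathbf W$ permutes the spans of the packets.

Call $\eta$ *positive* if $\mathrm{Re}\langle\eta,\alpha^\vee\rangle>0$ for all $\alpha\in\mathbf R_+$, and *deep* if these numbers are sufficiently large. By Proposition 5, the elements of $\mathbf B$ of positive weight $\eta$ map bijectively to the indecomposables with central character $\chi_\eta$.

Let $\iota$ be an isomorphism of combinatorics. Identify coinvariants with invariants and let $\mathbb K$ be the fraction field of $\mathbb Q[\Lambda]$. By Galois descent, $\iota$ extends to a $W$-equivariant $\mathbb K$-linear isomorphism
$$\tilde\iota:\mathbb K\otimes_{\mathbb Q[\Lambda]}\mathbf E\to\mathbb K\otimes_{\mathbb Q[\Lambda]}\mathbf E_1.$$
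Choose $0\ne q\in\mathbb Q[\Lambda]^W$ with $q\tilde\iota(\mathbf E)\subset\mathbf E_1$. For $\beta\in\mathbf B$ and deep $\nu$, we have
$$q\cdot\iota[e^\nu\beta]=[e^\nu q\tilde\iota(\beta)]\neq0.$$
Multiplication by $q$ moves central characters by a bounded amount. So the basis vector $\iota[e^\nu\beta]$ equals $[\beta']$ for some $\beta'\in\mathbf B_1$ of deep weight. The elements $q\beta'$ and $e^\nu q\tilde\iota(\beta)$ have the same class and involve only positive weights, so they are equal. Hence $\tilde\iota(\beta)=e^{-\nu}\beta'$. By symmetry, $\tilde\iota$ restricts to a $\mathbf W$-isomorphism $\mathbf E\to\mathbf E_1$ taking $\mathbf B$ onto $\mathbf B_1$.

Next we recover the packets. Join two elements of $\mathbf B$ if both occur in $g\beta$, for some $g\in\mathbf W$ and $\beta\in\mathbf B$. Joined elements lie in one packet.

Conversely, let $s$ be a simple reflection of $W^\circ$. Since coroots are primitive in the coroot lattice, some dominant $\mu\in\Xi$ has $W_\mu=\{1,s\}$. By Lemma 4, all constituents of $C_sb=b+sb$ are fixed by $s$. So if $b'\neq b$ occurs in $C_sb$, then $b$ does not, and both $b$ and $b'$ occur in $sb$. As $\mathtt B$ is a single class for $\to$, the packets are exactly the connected components.

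Thus $\tilde\iota$ maps $1\otimes\lambda\otimes\mathtt B$ to a packet $u\otimes\mu\otimes\mathtt B_1$. The stabilizer of the span of the first packet consists of the affine maps which fix $\lambda$ and have linear part in $W'$. Comparing stabilizers shows that $W'=uW_1'u^{-1}$ and that this group fixes $u\mu-\lambda$. Since
$$\mathbf R_\Xi=\{\alpha: s_\alpha\in W',\ \langle\lambda,\alpha^\vee\rangle\in\mathbb Z\},\tag{4}$$
we get $u\mathbf R_{\Xi_1}^+=\mathbf R_\Xi^+$. So $\eta\mapsto u^{-1}(\eta-\lambda)+\mu$, together with $\tilde\iota$, is an isomorphism of data. $\square$

**Proposition 7.** *Up to isomorphism, only finitely many data occur for a given $\mathfrak g$.*

*Proof.* Fix $W'$. Up to translation by a $W'$-fixed vector, $\Xi$ is determined by the class of $v\mapsto v\lambda-\lambda$ in the finite group $H^1(W',\Lambda)$. By (4), such a translation preserves $\mathbf R_\Xi$.

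It remains to bound $E$. Each $C_w$ acts by a non-negative integer matrix, and $C=\sum_wC_w$ acts by a positive matrix $(c_{ij})$. Let $N$ bound the coefficients of $C^2$ in the basis $\{C_w\}$. Then $\sum_jc_{ij}c_{ji}\le Nc_{ii}$. Hence $c_{ii}\le N$, and $|\mathtt B|$ and all $c_{ij}$ are at most $N^2$. Finally, $\Omega'$ acts by permutations. $\square$

### 4.4. The graph of the natural module

For $\mathfrak g=\mathfrak{sl}_n$, let $\mathrm F=\mathbb C^n$. The *graph* $\Gamma_{\mathrm F}$ has the indecomposables as vertices, with one arrow from $X$ to $X'$ for each summand $X'$ of $\mathrm F\otimes X$.

**Proposition 8.** *Any isomorphism between the graphs of $\mathcal M(A)$ and $\mathcal M(A_1)$ is an isomorphism of their combinatorics.*

*Proof.* We may assume $n\ge3$. We first show that, for $0\neq m\in\mathbf{Gr}(\mathcal M)$, the support of $\mathrm F^Nm$ has at least $cN^{n-1}$ elements for some $c>0$ and all large $N$.

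Lift $m$ to a $W$-invariant element of the free $\mathbb Q[\Lambda]$-module $\mathbf E$. Take a non-zero coordinate and a non-zero $\Lambda/\Theta$-component of it. It suffices to prove the bound for $(x_1+\dots+x_n)^Nh$, where $h=\sum h_\gamma x^\gamma$ is a non-zero homogeneous polynomial. For $|\alpha|=N+\deg h$, the coefficient of $x^\alpha$ is
$$\frac{N!}{\alpha!}\sum_\gamma h_\gamma\prod_i\alpha_i(\alpha_i-1)\cdots(\alpha_i-\gamma_i+1).$$
The sum is a non-zero polynomial in $\alpha$, independent of $N$. For large $N$ it vanishes at only $O(N^{n-2})$ of these $\alpha$. The bound follows.

Now identify the two graphs. For $j<n$, let $\delta$ be the difference of the two actions of $\bigwedge^j\mathrm F$. If a vertex $v$ has deep central character, then $(\bigwedge^j\mathrm F)v$ is the sum of the vertices occurring exactly $j!$ times in $\mathrm F^jv$. So $\delta$ kills every vertex which is deep for both categories.

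For any $v$, only $O(N^{n-2})$ vertices of $\mathrm F^Nv$ are not of this kind. The image of a vertex under $\delta$ has support of bounded size. Hence $\mathrm F^N\delta(v)=\delta(\mathrm F^Nv)$ has support of size $O(N^{n-2})$, which forces $\delta(v)=0$. The exterior powers generate $\mathbf{Gr}(\mathscr C)$, so we are done. $\square$

## 5. $\mathscr C$-module categories from special simple modules

Call $\mathcal M(A)$ *realized* if it is equivalent to a simple transitive subquotient of some $\mathrm{add}(\mathscr C\cdot L)$, with $L$ simple.

### 5.1. Verma and Whittaker modules

**Proposition 9.** *Let $\mathtt L$ be a left cell of $W^\circ$, viewed as the basis of its cell module.*

(a) *The datum $(\Xi,W^\circ,\mathtt L)$ occurs for a simple Verma module with central character $\chi_\lambda$.*

(b) *If $\Omega$ normalizes $\mathtt L$, the datum $(\Xi,W_\Xi,\mathtt L)$, with $\Omega$ acting by conjugation, occurs for a simple non-degenerate Whittaker module with central character $\chi_\lambda$.*

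*Proof.* Put $J=U\ker\chi_\lambda$. A simple Verma module $\Delta$ with this central character has $\mathcal L(\Delta,\Delta)=U/J$, see [Ja]. By [BG], the $\theta_\omega\theta_w\Delta$ are then indecomposable and pairwise non-isomorphic. This gives (a).

Let $L$ be the Whittaker module. By [Ko], it has annihilator $J$ and is determined by its central character and its Whittaker character. Hence $\theta_\omega L\cong L$. It remains to show that the $\theta_wL$, for $w\in W^\circ$, are indecomposable and pairwise non-isomorphic. This follows as in (a) once we know that the part $B_0$ of $\mathcal L(L,L)$ with adjoint weights in $\Theta$ equals $U/J$.

Suppose $L'$ is simple with annihilator $J$, and $U/J\subset B\subset\mathcal L(L',L')$. An adjointly finite $b\in\mathrm{Frac}(B)$ satisfies $\mathfrak ab+b\mathfrak a\subset B$ for some non-zero ideal $\mathfrak a$ of $U/J$. It acts on $L'=\mathfrak aL'$ by $\sum a_il_i\mapsto\sum(ba_i)l_i$. This is well defined because $\mathfrak a$ kills no non-zero vector. So the adjointly finite part of $\mathrm{Frac}(B)$ embeds in $\mathcal L(L',L')$.

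Taking $L'=L$ shows that the adjoint invariants of $\mathrm{Frac}(B_0)$ are scalars. By Subsection 2.4, $\mathrm{Frac}(B_0)$ is a sum of copies of $Q_J$, so it equals $Q_J$. Taking $L'=\Delta$ now gives $B_0=U/J$. $\square$

### 5.2. Two algebras of rank two

**Proposition 10.** *For $\mathfrak{sl}_3$ and $\mathfrak{sp}_4$, every $\mathcal M(A)$ with $A$ simple is realized.*

*Proof.* Fix $\Xi$. If $\Omega\ne1$, then $\Omega$ has prime order and all cells of $W^\circ$ are singletons. By Subsection 2.4, $\mathscr A_J$ is trivial except in two cases.

- The cell comes from an element of $W^\circ$ fixed by $\Omega\neq1$. Then $\mathscr A_J$ is pointed of prime order.
- The cell is the middle integral cell of $\mathfrak{sp}_4$. Then $\mathscr A_J$ is Morita equivalent to $\mathrm{Rep}(\mathbb Z/2)$, see [LO].

By Proposition 3, a two-sided cell contributes at most two categories in these cases, and one otherwise.

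Proposition 9 provides this many subquotients with pairwise non-isomorphic based $W_\Xi$-modules $\mathbf{Gr}(\mathcal M_\lambda)$. Part (a) gives one for each two-sided cell. In the first case part (b) gives another. In the second case the two left cell modules are non-isomorphic. $\square$

### 5.3. Sums of copies of $\mathfrak{sl}_2$

**Proposition 11.** *For $\mathfrak g=\mathfrak{sl}_2^{\oplus m}$, every $\mathcal M(A)$ with $A$ simple is realized.*

*Proof.* Up to linkage, $U/J=\mathbb A_0\otimes U'/J'$, where $\mathscr A_{J'}$ is trivial. Here $\mathbb A$ is a Weyl algebra in $k$ variables, graded by $\Gamma=(\mathbb Z/2)^k$, and $k$ counts the summands with $\Omega\neq1$. The components $\mathbb A_\gamma$ identify $\mathscr A_J$ with $\mathrm{Vec}_\Gamma$. By [Os], we must realize each twisted group algebra $\mathbb C_\psi[H]$, for $H\subset\Gamma$.

Inverting the squares of the variables turns $\mathbb A_0$ into the ring of differential operators on $\mathbb T=(\mathbb C^*)^k$. Tensoring with $\mathbb A_\gamma$ becomes twisting by the character $\gamma$ of the Galois group $\Gamma^\vee$ of the square root cover of $\mathbb T$.

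Let $\mathtt C\subset\mathbb T$ be a general line with finitely many points removed. We can arrange that $\pi_1(\mathtt C)$ is free on generators $g_\chi$, for $\chi\in\Gamma^\vee$, and $g_h$, for $h\in H$, with images $\chi$ and $1$ in $\Gamma^\vee$. On $\mathbb C_\psi[H]$, let $g_\chi$ act diagonally by $\chi|_H$, and let $g_h$ act by right multiplication by $h$.

This representation is irreducible. If it is isomorphic to its twist by $\gamma$, then $\gamma$ is trivial on $H^\perp$, so $\gamma\in H$. For $\gamma\in H$, left multiplication by $\gamma$ is such an isomorphism.

The corresponding simple holonomic $D$-module on $\mathbb T$ has finite length over $\mathbb A_0$, because its pullback to the cover is holonomic over $\mathbb A$. It therefore has a unique simple $\mathbb A_0$-submodule $L_1$. The isomorphisms $\mathbb A_\gamma\otimes_{\mathbb A_0}L_1\cong L_1$ are exactly the ones just found.

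Let $L_2$ be simple with annihilator $J'$, and put $L=L_1\otimes L_2$. Then $\mathrm{Frac}\,\mathcal L(L,L)$ is the twisted group algebra of $H$, with cocycle $\psi$ up to inversion. Since $\psi$ is arbitrary, Proposition 3 completes the proof. $\square$

## 6. $\mathscr C$-module categories from difference equations

### 6.1. An embedding theorem

**Theorem 12.** *Suppose that $\mathfrak g$ has a simple ideal of rank at least two and is not $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$. Let $A$ be a simple HC algebra in which no root vector is nilpotent. Then there is an exact, fully faithful $\mathscr C$-module functor $\Phi:\mathcal H_A\to\mathfrak g\text{-}\mathrm{Mod}$ which takes simple objects to simple modules.*

The proof occupies this section.

### 6.2. Localization

Every root vector acts injectively on every $Y\in\mathcal H_A$, since its torsion part is a subobject with non-zero right annihilator.

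Let $e$ be a highest root vector of a simple ideal of rank at least two, and let $x$ be its coroot. Under $\mathrm{ad}\,x$ we have $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$, with $\mathfrak g_2=\mathbb Ce$. We have $\dim\mathfrak g_1\geq2$, with equality only if the ideal is $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$. The decomposition below is a standard one for minimal $W$-algebras, compare [Pr].

For $Y\in\mathcal H_A$ or $Y=U$, put $\tilde Y=Y[e^{-1}]$ and $\hat Y=\tilde Y\oplus\tilde Ys$, where
$$s^2=e,\qquad sys^{-1}=\sum_i\binom{1/2}{i}(\mathrm{ad}\,e)^i(y)\,e^{-i}.$$
The words *even*, *odd* and *graded* refer to this direct sum. Let $Y_\dagger$ be the centralizer of $x$ and $s$ in $\hat Y$.

The weight zero part of $\hat Y$ is $\hat Y_0=Y_\dagger[x]$, because $\log\mathrm{Ad}(s^{-1})$ is a locally nilpotent derivation taking $x$ to $1$. Hence $\hat Y=\bigoplus_js^jY_\dagger[x]$. Put $R=U_\dagger$ and $P=A_\dagger$. The functor $Y\mapsto Y_\dagger$ is exact, and it identifies subobjects of $Y$ with graded $R$-$P$-subbimodules of $Y_\dagger$.

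Choose good $\mathrm{ad}$-stable filtrations making $A$ a filtered algebra and $Y$ a filtered bimodule. Give a vector of degree $i$ and weight $j$ the new degree $2i-j$, and give $s$ degree $0$. This filters $Y_\dagger\cong\hat Y_0/x\hat Y_0$, with the following properties.

- $S=\mathrm{gr}\,R$ is a polynomial ring on generators of degrees between $1$ and $4$.
- The filtration on $Y_\dagger$ is good over $R$, and commutators with $R$ lower the total degree by $2$.
- The space $\mathfrak g_1s^{-1}\subset R$ is odd of degree $1$, and the commutator is a symplectic form on it.

Fix $p,q\in\mathfrak g_1s^{-1}$ with $[p,q]=1$. Since $y=(yp)q-(yq)p$, the algebra $P$ is generated by $R$ and finitely many even elements, which we call *extra*.

Choose an even $d\ge4$ exceeding the degrees of the extra elements by at least $2$. Let $y_1,\dots,y_m$ consist of the extra elements and of even lifts to $R$ of a basis of $S_d$. Let $\bar y_i\in S_d$ be the symbol of $y_i$ in degree $d$. It is zero for the extra elements.

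### 6.3. A generic operator

Choose an odd $D>4m+2$. Choose $f_1,\dots,f_m\in\mathbb C[x]$ of degree $D-2$ whose coefficients are algebraically independent over $\mathbb Q$. Call a root $\zeta$ of a polynomial *isolated* if no other root lies in $\zeta+\mathbb Z$.

**Lemma 13.** *Let $\mathbb F\supset\mathbb C$ be algebraically closed, and let $f,g$ be linearly independent elements of the $\mathbb F$-span of the $f_i$. Then $g$ is non-zero at some isolated root of $f$.*

*Proof.* Put $D'=D-2$. All the $f_i$ can be recovered from $f$, $g$, some $m-2$ of the $f_i$, and $2m$ scalars. So the coefficients of $f$ and $g$ have transcendence degree at least $2D'+2-2m$ over $\mathbb Q$.

Suppose $f$ has $u$ isolated roots, and its other roots lie in $v\le D'/2$ cosets of $\mathbb Z$. If $g$ vanishes at the isolated roots, the transcendence degree is at most $(1+u+v)+(D'+1-u)$. This forces $D'\le4m$, a contradiction. $\square$

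Put
$$a=x^D+\sum_if_i(x)y_i\in P[x]\cap\tilde A.$$
Choose a large even $\ell$ coprime to $D$, and put $u=s^\ell a$. Since $\mathrm{ad}\,e$ is locally nilpotent, for large $\ell$ induction gives
$$u^n\in Ae^n\cap e^nA\qquad(n\geq1).\tag{5}$$
Define
$$\Phi(Y)=\tilde Y/\tilde Y(1-u).$$
This functor commutes with the action of $\mathscr C$.

Let $\tau=s^{-\ell}$, and let $\sigma$ be the substitution $x\mapsto x+\ell$. In $\hat Y/\hat Y(1-u)$ we have $\tau w=\sigma(w)a$ for $w\in Y_\dagger[x]$. Hence
$$\Phi(Y)\oplus s\Phi(Y)=\bigoplus_{j=0}^{\ell-1}s^j\mathcal N(Y),\qquad\mathcal N(Y)=\bigcup_n\tau^{-n}Y_\dagger[x].\tag{6}$$
Here $\mathcal N(Y)$ is the direct limit along the injective map $w\mapsto\sigma(w)a$. In particular, $\Phi$ is exact and faithful. We regard $\mathcal N(Y)$ as a module over the algebra generated by $R$, $x$ and $\tau^{\pm1}$.

### 6.4. The key lemma

**Lemma 14.** *Every graded submodule of $\mathcal N(Y)$ equals $\mathcal N(Y')$ for a subobject $Y'\subset Y$.*

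*Proof.* Put $Z=Y_\dagger$, and let $I$ be the intersection of the submodule with $Z[x]$. Replacing $Y$ by a subobject, we may assume that the coefficients of the elements of $I$ generate the bimodule $Z$. We suppose that $N=Z[x]/I\neq0$ and derive a contradiction.

From now on $x$ has degree $0$. Put $a_\nu=\sigma^\nu(a)$ and $A_n=a_{n-1}\cdots a_0$, so that $\sigma^n(I)A_n\subset I$. Bars denote symbols, so $\bar a=\sum f_i\bar y_i$.

**Step 1: microlocalization.** The operator $\tau$ is injective and $\sigma$-semilinear on $N$. So $\sigma$ permutes the minimal primes of $\mathrm{gr}\,N$. Each of them is invariant under a non-zero shift of $x$, hence has the form $\mathfrak p[x]$ with $\mathfrak p\subset S$. Choose one with $\dim S/\mathfrak p$ maximal.

By Gabber's theorem [Ga], $\mathfrak p$ is closed under the Poisson bracket. So it cannot contain both $\bar p$ and $\bar q$, and we may assume $\bar p\notin\mathfrak p$. Then some $\bar y_i$, say $\bar y_1$, lies outside $\mathfrak p$. Thus $\bar a_\nu\notin\mathfrak p[x]$ for all $\nu$.

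Using a prime filtration, choose a homogeneous $t\in S[x]\setminus\mathfrak p[x]$, divisible by $\bar p\,\bar y_1$, such that $M=(\mathrm{gr}\,N)[1/t]$ is filtered by copies of $(S/\mathfrak p)[x][1/t]$.

We use algebraic microlocalization at $t$ [AVV]. It is a strictly exact functor $N\mapsto N_t$ on $R[x]$-modules with good filtrations. The module $N_t$ is complete and separated, and $\mathrm{gr}\,N_t=(\mathrm{gr}\,N)[1/t]$. The right action of $P$ extends to $Z_t:=Z[x]_t$, and commutators with $R$ still lower the degree by $2$.

**Step 2: the failure of two-sidedness.** Let $k$ be the supremum of the integers for which
$$(I_t)_{\le j}\,y\subset I_t+(Z_t)_{\le j+i-k}$$
holds for all $j$, whenever $y\in R_{\le i}$, or $y$ is extra and $i=d$. Clearly $k\ge2$.

Suppose $k=\infty$. Since $N_t$ is separated, $I_t$ is then a right $P$-module. Right multiplication by $A_n$ is injective on $N_t$, because $\bar A_n$ is injective on $M$. So $\sigma^n(I)$ maps into $I_t$ for all $n\geq0$. Taking finite differences shows that all coefficients of elements of $I$ map into $I_t$. Hence $N_t=0$, which is false. So $k$ is finite.

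For $r\in(I_t)_{\le j}$ and $y$ as above, let $\varphi_r(y)\in M_{j+i-k}$ be the class of $ry$. It depends only on the symbol of $r$, and does so $S[x]$-linearly. Computing $(ry)y'$ shows that $\varphi_r$ defines a derivation $S\to M$. Not all $\varphi_r(y)$ vanish, by the choice of $k$.

The same computation shows that $rA_n$ maps into $(N_t)_{\le j+nd-k}$, with class
$$c_n=\sum_{\nu<n}\Big(\prod_{\nu'\ne\nu}\bar a_{\nu'}\Big)\sum_if_i(x+\nu\ell)\,\varphi_r(y_i).$$

**Step 3: divisibility.** Put $t_n=t\,\sigma^n(t)$. Right multiplication by $A_n$ gives a map $Z[x]/\sigma^n(I)\to N$. Microlocalize it at $t_n$. Its associated graded map $\sigma^n(M)[1/t_n]\to M[1/t_n]$ is induced by multiplication by $\bar A_n$.

At the prime $\mathfrak p[x]$, this is a surjection between modules of the same finite length. The source has no other associated prime, so the map is injective. Consequently, the symbol of every element in the image of the microlocalized map lies in $\bar A_nM[1/t_n]$. In particular,
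$$c_n\in\bar A_nM[1/t_n].\tag{7}$$

**Step 4: $\varphi_r$ is a multiple of the Euler derivation.** Put $m_i=\varphi_r(y_i)-\bar y_i\varphi_r(y_1)/\bar y_1$. Then (7) remains true with $m_i$ in place of $\varphi_r(y_i)$.

Suppose that some $m_i\neq0$. Take the smallest term $M'$ of the prime filtration containing all $m_i$. Since $\bar A_n$ is injective on $M/M'$, the divisibility holds inside $M'[1/t_n]$. Project to the top quotient of $M'$.

Let $\mathbb F$ be an algebraic closure of $\mathrm{Frac}(S/\mathfrak p)$, and let $f\in\mathbb F[x]$ be the image of $\bar a$. We obtain $m_i(x)\in\mathbb F[x][1/t]$, not all zero, with $m_1=0$, such that
$$\sum_{\nu<n}\frac{\sum_im_i(x)f_i(x+\nu\ell)}{f(x+\nu\ell)}$$
has poles only at zeros of $t(x)\,t(x+n\ell)$.

Let $\zeta$ be an isolated root of $f$. For large $\nu$, and then large $n$, the point $\zeta-\nu\ell$ is not such a zero. Only the $\nu$-th denominator vanishes there. Hence $\sum_im_i(\zeta-\nu\ell)f_i(\zeta)=0$ for all large $\nu$, and so $\sum_im_i(x)f_i(\zeta)=0$ identically.

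For general $x_0$, the polynomial $g=\sum_im_i(x_0)f_i$ therefore vanishes at all isolated roots of $f$. It is independent of $f$, since $m_1=0$ and $\bar y_1\notin\mathfrak p$. This contradicts Lemma 13. So all $m_i=0$.

Thus $\varphi_r$ vanishes on the extra elements, and on $S_d$ it is a multiple of the Euler derivation. Apply this to $\bar p^{\,d}$ and to $y\bar p^{\,d-|y|}$, for the generators $y$ of $S$, where $|y|$ denotes the degree. We obtain $\psi(r)\in M_{j-k}$ such that
$$\varphi_r(y)=|y|\,y\,\psi(r)\quad\text{for all homogeneous }y\in S.$$
Fix $r$ with $\psi(r)\ne0$.

**Step 5: the Jacobi identity.** Lift $\psi(r)$ to $w\in(Z_t)_{\le j-k}$. For $y\in R$ we can write
$$[r,y]=r_y+|y|\,yw+w_y,\qquad r_y\in(I_t)_{\le j+|y|-2},\quad w_y\in(Z_t)_{\le j+|y|-k-1}.$$
Let $\delta(y)\in M_{j+|y|-k-2}$ be $\psi(r_y)$ minus the class of $[w,y]$.

Let $v$ be an element of positive degree in the centralizer $R'$ of $p$ and $q$ in $R$. For $y,z\in\{p,q,v\}$ the commutator $[y,z]$ is a scalar, so $[[r,y],z]=[[r,z],y]$. In degree $j+|y|+|z|-k-2$ of $M$, this reads
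$$(|y|+|z|)\,[y,z]\,\psi(r)=|y|\,\bar y\,\delta(z)-|z|\,\bar z\,\delta(y).$$
Multiply by the degree and the symbol of the third element, and sum cyclically. The right hand sides cancel, leaving $2|v|\,\bar v\,\psi(r)=0$. Hence $\bar v\in\mathfrak p$.

If $\dim\mathfrak g_1\ge4$, then $R'$ contains two elements of degree $1$ with commutator $1$. This contradicts Gabber's theorem.

**Step 6: the case $\dim\mathfrak g_1=2$.** Here $\mathfrak g$ has another simple ideal $\mathfrak g'$, and $U(\mathfrak g')\subset R'$. Since $\mathrm{ad}\,p$ and $\mathrm{ad}\,q$ are locally nilpotent, $S=\mathbb C[\bar p,\bar q]\otimes\mathrm{gr}\,R'$. By Step 5, $\dim S/\mathfrak p\le2$. This number is the Gelfand–Kirillov dimension of $N(x)=\mathbb C(x)\otimes_{\mathbb C[x]}N$ over $\mathbb C(x)$.

We claim that $N(x)$ has a non-zero quotient of dimension at most $1$. We may assume $\dim S/\mathfrak p=2$. The modules $N(x)$ and $\tau N(x)$ have the same multiplicity, so it suffices to show that they differ.

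If they do not, then for each $n$ some non-zero $c\in\mathbb C[x]$ satisfies $cN\subset\tau^nN$. By Step 3, $\bar A_n$ divides $c$ in $\mathbb F[x][1/t_n]$. Choosing $\nu$ and $n$ as in Step 4 shows that every root of $f$ lies in $\mathbb C$. Then all $\bar y_i/\bar y_1$ are constant modulo $\mathfrak p$, so $\dim S/\mathfrak p=1$. This contradiction proves the claim.

Such a quotient is holonomic over the Weyl algebra generated by $p$ and $q$. Its endomorphism algebra over this Weyl algebra is therefore finite dimensional over $\mathbb C(x)$. So the quotient is killed by a power $z$ of a root vector of $\mathfrak g'$.

However, $Y/U(\mathfrak g')zY$ is an object of $\mathcal H_A$ killed by $z$, hence zero. Thus $Z=U(\mathfrak g')zZ$, and the quotient is zero. This contradiction proves the lemma. $\square$

### 6.5. Proof of Theorem 12

*The summands in (6) have no common composition factors.* By Lemma 14, it suffices to show that there is no non-zero homomorphism $h:\mathcal N(Y)\to s^j\mathcal N(Y')$ for $0<j<\ell$.

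Since $a=x^D(1+O(x^{-2}))$, the module $\mathcal N(Y')$ embeds in $Y'_\dagger((x^{-1}))$. On $s^j\mathcal N(Y')$, the element $x$ acts as $x+j$. Write
$$h|_{Y_\dagger}=h_0x^n+h_1x^{n-1}+\cdots,\qquad h_0\ne0.$$
Comparing the coefficients of $x^{n+D-1}$ in $h\tau=\tau h$ gives $Dj\,h_0=n\ell\,h_0$. This is impossible, since $D$ is coprime to $\ell$.

Hence every graded submodule of (6) is the sum of its intersections with the summands. By Lemma 14, every $\tilde U$-submodule of $\Phi(Y)$ has the form $\Phi(Y')$.

*The same holds for $U$-submodules.* Let $L_0\subset\Phi(Y)$ be one. Replacing $Y$ by a subobject, we may assume that $\Phi(Y)/L_0$ is $e$-torsion.

Write $Y=UY^0$ with $Y^0$ finite dimensional and $\mathrm{ad}$-stable. There is a constant $c$ with $Ye^n\subset Ue^{n-c}Y^0$ for all $n\geq c$. By (5), $\Phi(Y)$ is the image of $Y$, hence also of $Yu^n\subset Ue^{n-c}Y^0$. For large $n$ this image lies in $L_0$. So $L_0=\Phi(Y)$.

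Thus $\Phi$ takes simple objects to simple modules. The graph of a homomorphism $\Phi(Y)\to\Phi(Y')$ comes from a subobject of $Y\oplus Y'$, so $\Phi$ is full. $\square$

## 7. Transitive subquotients of arbitrary $\mathrm{add}(\mathscr C\cdot L)$

### 7.1. Main result

**Theorem 15.** *Let $\mathfrak g$ be any complex semi-simple Lie algebra, and let $L$ range over all simple $\mathfrak g$-modules.*

(a) *Up to equivalence, the simple transitive subquotients of the categories $\mathrm{add}(\mathscr C\cdot L)$ are exactly the $\mathcal M(A)$, for simple HC algebras $A$. They correspond bijectively to the indecomposable semi-simple module categories over the $\mathscr A_J$, with one $J$ in each linkage class.*

(b) *The combinatorics of a transitive subquotient is given by Proposition 5. Two subquotients have isomorphic combinatorics if and only if their data are isomorphic.*

(c) *Up to isomorphism, only finitely many combinatorial types occur.*

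For example, let $J$ have integral central character, and exclude the three exceptional cells of $E_7$ and $E_8$. Then $\mathscr A_J$ is Morita equivalent to $\mathrm{Rep}(\bar A)$, where $\bar A$ is Lusztig's finite group [LO]. By [Os], the corresponding categories in (a) are indexed by conjugacy classes of pairs $(H,\psi)$, with $H\subset\bar A$ and $\psi\in H^2(H,\mathbb C^*)$.

### 7.2. Proof

Claims (b) and (c) follow from Propositions 1, 5, 6 and 7. By Propositions 1 and 3, it remains to realize each $\mathcal M(A)$.

Consider the simple ideals of $\mathfrak g$ whose enveloping algebras have finite dimensional image in $U/J$. Replacing $J$ by a linked ideal, we may assume that $J$ contains them. By Proposition 3, we may then choose $A$ to be an HC algebra for the quotient of $\mathfrak g$ by these ideals. By Proposition 1 and its proof, a realization over the quotient is also one over $\mathfrak g$. So we may assume that there are no such ideals.

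Then no root vector is nilpotent in $A$. Otherwise the enveloping algebra of its simple ideal would have finite dimensional image in $A$, and hence in $U/J$.

If $\mathfrak g$ is $\mathfrak{sl}_3$, $\mathfrak{sp}_4$ or a sum of copies of $\mathfrak{sl}_2$, apply Proposition 10 or 11. Otherwise, take a simple $Y\in\mathcal H_A$ and put $L=\Phi(Y)$. By Theorem 12 and (3), $L$ is simple and $\mathcal M(A)$ embeds in $\mathrm{add}(\mathscr C\cdot L)$ as a full $\mathscr C$-module subcategory. $\square$

### 7.3. The graphs for $\mathfrak{sl}_n$

Write weights as $n$-tuples modulo the diagonal. Let $d$ divide $n$, and let $\pi_1,\dots,\pi_k$ be non-empty partitions of sizes $n_i$, with $\sum n_i=n/d$. Choose $a_i\in\mathbb C$ such that $1,a_1,\dots,a_k$ are linearly independent over $\mathbb Q$.

Let $\Xi$ be the coset of a weight in which each number $a_i+j/d$, for $0\le j<d$, occurs $n_i$ times. Then $W^\circ=\prod_i(S_{n_i})^d$, and $\Omega=\mathbb Z/d$ permutes the $d$ copies cyclically.

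Let $\mathtt B_\pi$ be the Kazhdan–Lusztig basis of the Specht module for $\pi$. As a based module, it does not depend on the choice of a left cell [KL]. Put $\mathtt B=\prod_i(\mathtt B_{\pi_i})^d$, with $\Omega$ permuting the factors cyclically. Let $\Gamma(d;\pi_1,\dots,\pi_k)$ be the graph which Proposition 5 assigns to $(\Xi,W_\Xi,\mathtt B)$ and $V=\mathrm F$.

**Theorem 16.** *For $\mathfrak{sl}_n$, the graphs $\Gamma_{\mathrm F}$ of the transitive subquotients of all $\mathrm{add}(\mathscr C\cdot L)$ are exactly the $\Gamma(d;\pi_1,\dots,\pi_k)$. Each of them occurs for a non-degenerate Whittaker module $L$. Two of them are isomorphic if and only if they have the same $d$ and the same multiset of partitions. Their number is therefore*
$$\sum_{d\mid n}p_2(n/d),\qquad\text{where}\quad\sum_{m\ge0}p_2(m)t^m=\prod_{j\ge1}(1-t^j)^{-p(j)}$$
*and $p(j)$ is the number of partitions of $j$.*

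*Proof.* The listed data occur by Proposition 9(b). An isomorphism of data preserves $d=|W'/W^\circ|$ and the Specht modules of the factors of $W^\circ$. So Propositions 6 and 8 give the isomorphism criterion.

Now let $(\Xi,W',\mathtt B)$ be the datum of any subquotient. An element of $\Omega$ shifts all coordinates of $\lambda$ by one constant modulo $\mathbb Z$. This embeds $\Omega$ in $\mathbb C/\mathbb Z$. Hence $\Omega'$ is generated by the shift by $1/d$, for some $d$.

Modulo $\mathbb Z$, the coordinates of $\lambda$ thus form orbits $a_i+\frac1d\mathbb Z$, with constant multiplicities $n_i$. Changing the $a_i$ translates $\Xi$ by a $W'$-fixed vector. Up to isomorphism of data, $\Xi$ and $W'$ are therefore as above.

The functors $\theta_w$, for $w\in W^\circ$, act transitively on the additive closure of $\mathtt B$. Modulo the kernel of this action, they form a weakly fiat $2$-category. Its two-sided cells are strongly regular, since $W^\circ$ is a product of symmetric groups. By [MM, Theorem 33], every simple transitive $2$-representation of such a $2$-category is a cell $2$-representation.

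So, as a based $W^\circ$-module, $E$ is a tensor product of Specht modules with their Kazhdan–Lusztig bases. Since $\Omega'$ acts on $E$, the partitions are constant along its orbits. By Schur's lemma, the generator of $\Omega'$ acts as a scalar multiple of the cyclic permutation of the factors. It permutes $\mathtt B$, so the scalar is $1$. $\square$

### 7.4. The case of $\mathfrak{sl}_3$

For $n=3$, Theorem 16 gives seven graphs: six with $d=1$, and the Whittaker graph with $d=3$.

The categories $\mathcal N_1$ and $\mathcal N_2$ of [MZ2] both correspond to $d=1$ and the single partition $(2,1)$. So the graphs in Figures 5 and 6 of that paper are isomorphic, contrary to the remark in its Subsection 5.4. In the notation used there, an isomorphism sends an upper middle weight $\mu$ to $r\cdot\mu$ if $\mu_1+\mu_2>-2$, and to $s\cdot\mu$ otherwise. The corresponding $\mathscr A_J$ is trivial, so the two categories are even equivalent.
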